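\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\XX}{\mathbb X}\newcommand{\YY}{\mathbb Y}
\newcommand{\GG}{\mathbb G}\newcommand{\NN}{\mathbb N}
\newcommand{\Disc}{\mathbb D}
\newcommand{\XB}{\mathcal X}\newcommand{\YB}{\mathcal Y}
\newcommand{\HB}{\mathcal H}\newcommand{\At}{\mathcal A}
\newcommand{\Nt}{\mathcal N}\newcommand{\Mt}{\mathcal M}
\newcommand{\Fou}{\mathcal F}\newcommand{\Ind}{\mathbf 1}
\newcommand{\ldf}{\bm{\varphi_l}}\newcommand{\udf}{\bm{\varphi_u}}
\newcommand{\Leb}{\bm L}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}
\title[Rigidity of quasi-greedy bases]{Rigidity of quasi-greedy bases in
$p$-Banach spaces, with applications to the Hardy spaces $H_p(\Disc^d)$
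and a counterexample in Gowers' space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a quasi-Banach space has a quasi-greedy basis whose lower
democracy function has summable reciprocal. We show that the space then
determines the norms of all sums of vectors of any quasi-greedy basis, up to
constants and a boundedly finite-to-one change of indices. This strengthens a
theorem of Albiac, Ansorena and Bello and removes its doubling hypothesis. The
summability condition is optimal. We also prove that, for $0<p<1$, the best
order of the Lebesgue constants among all bases of $H_p(\Disc^d)$ is
$(\log m)^{(d-1)(1/p-1/2)}$. Finally, we disprove the conjecture, suggested by
the same authors, that a unique unconditional basis which is democratic forces
all quasi-greedy bases to be democratic.
\end{abstract}
\maketitle

\section{Introduction}\noindent
The Thresholding Greedy Algorithm approximates a vector by keeping the $m$
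largest terms of its expansion in a basis. Two properties introduced by
Konyagin and Temlyakov \cite{KT} govern its performance. A basis is
quasi-greedy exactly when the algorithm converges \cite{Woj2000}, and it is
democratic when the norm of a sum of basis vectors essentially depends only on
the number of terms. Together they characterize the almost greedy bases
\cite{DKKT,AABW}. In a few spaces the first property implies the second. This
happens in $\ell_2$ \cite{Woj2000}, in $c_0$ \cite{DKK}, in $\ell_1$
\cite{DSBT}, and in $\ell_p$ for $0<p<1$ \cite{AAW}.

The closest predecessor of our work is the paper \cite{AAB} of Albiac, Ansorena
and Bello. They consider a truncation quasi-greedy basis $\XB$ whose lower
democracy function is doubling and satisfies
\begin{equation}\label{eq:Sigma}
\sum_{m=1}^\infty\frac1{\ldf[\XB](m)}<\infty .
\end{equation}
Their Theorem 4.1 says that every complemented truncation quasi-greedy basic
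sequence $\YB$ then satisfies
\begin{equation}\label{eq:chain}
\ldf[\XB]\lesssim\ldf[\YB]\lesssim\udf[\YB]\lesssim\udf[\XB].
\end{equation}
They deduce that, for $0<p<1$, all quasi-greedy bases of $H_p(\Disc)$ are
democratic, and that none of $H_p(\Disc^d)$ is when $d\ge2$.

The democracy functions record only the extreme values of $\norm{\Ind_A}$ over
sets of a given size. We show that the whole set function is rigid. Under
\eqref{eq:Sigma} alone there is a boundedly finite-to-one map $\nu$ such that
\[
\norm{\Ind_A[\YB]}\approx\norm{\Ind_{\nu(A)}[\XB]}
\quad\text{for every finite set }A,
\]
and \eqref{eq:chain} holds (Theorem~\ref{thm:main}). Recall that lower
democracy functions need not be doubling \cite{Woj2014}. If $\YB$ spans the
space and $\XB$ is equivalent to its square, as in the Hardy spaces, then $\nu$
can be chosen bijective. We do not know whether that last hypothesis is needed.
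Condition \eqref{eq:Sigma}, on the other hand, cannot be weakened
(Theorem~\ref{thm:sharp}).

The method also gives information on bases with no greedy-like property at all.
We prove that \emph{every} basis of $H_p(\Disc^d)$, $0<p<1$, has Lebesgue
constants
\[
\Leb_m\gtrsim(1+\log m)^{(d-1)(1/p-1/2)},\quad m\in\NN.
\]
Thus the canonical basis is optimal. For $d\ge3$, all quasi-greedy bases have
Lebesgue constants of exactly this order.

The introduction of \cite{AAB} proposes a general explanation for the examples
above: if a space, locally convex or not, has a unique unconditional basis and
that basis is democratic, then all its quasi-greedy bases should be democratic.
We show that this is false. The counterexample is the Banach space $\GG$ with
which Gowers solved the hyperplane problem \cite{Gowers}. Albiac and Ansorena
\cite{AAfew} recently proved that its unconditional basis is unique. We prove
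that this basis is democratic, and we construct a quasi-greedy basis of $\GG$
that is not.

Section~\ref{sec:prel} fixes the terminology, and Section~\ref{sec:main}
contains the rigidity theorem. Lebesgue constants and Hardy spaces are the
subject of Section~\ref{sec:Hardy}. The counterexample occupies
Section~\ref{sec:Gowers}.

\section{Terminology and background}\label{sec:prel}\noindent
Spaces are infinite-dimensional, over the real or complex field. We write
$\lesssim$ and $\approx$ for inequality and equivalence up to constants that do
not depend on the vectors, finite sets or integers involved.

\subsection{Bases and democracy functions}
A \emph{basis} of a quasi-Banach space $\XX$ is a bounded countable family
$\XB=(x_n)_{n\in\Nt}$ with dense span that has a bounded biorthogonal family
$(x_n^*)_{n\in\Nt}$ in $\XX^*$. A \emph{complemented basic sequence} is a basis
of a complemented subspace. The coefficient transform
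$\Fou_\XB(f)=(x_n^*(f))_{n\in\Nt}$ takes values in $c_0$. We denote by
$(a_m(f))_{m=1}^\infty$ the nonincreasing rearrangement of $\abs{\Fou_\XB(f)}$.

For a finite set $A$ and unimodular scalars $\varepsilon_n$, put
\[
S_A(f)=\sum_{n\in A}x_n^*(f)x_n,\quad
\Ind_{\varepsilon,A}[\XB]=\sum_{n\in A}\varepsilon_nx_n,\quad
\Ind_A[\XB]=\sum_{n\in A}x_n.
\]
The \emph{democracy functions} of $\XB$ are
\[
\ldf[\XB](m)=\inf_{\abs A\ge m}\norm{\Ind_A[\XB]},\qquad
\udf[\XB](m)=\sup_{\abs A\le m}\norm{\Ind_A[\XB]},
\]
and $\XB$ is \emph{democratic} if $\udf\lesssim\ldf$.

\subsection{Quasi-greedy and truncation quasi-greedy bases}
Let $\mathcal G_m(f)=S_A(f)$, where $A$ indexes the $m$ largest coefficients of
$f$ in modulus, ties being broken by a fixed enumeration of $\Nt$. The basis is
\emph{quasi-greedy} if $\norm{\mathcal G_m(f)}\lesssim\norm f$. It is
\emph{truncation quasi-greedy} (TQG) if
\begin{equation}\label{eq:TQG}
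t\norm{\Ind_{\varepsilon,A}[\XB]}\lesssim\norm f
\quad\text{whenever }\abs{x_n^*(f)}\ge t\text{ for all }n\in A.
\end{equation}
This is equivalent to the definition in \cite{AAB}, and every quasi-greedy
basis is TQG; see \cite[Lemma 3.2, Theorem 4.13 and Proposition 4.16]{AABW}.
By \eqref{eq:TQG},
\begin{equation}\label{eq:UCC}
\norm{\Ind_{\varepsilon,A}[\XB]}\lesssim\norm{\Ind_B[\XB]}\ \ (A\subseteq B),
\qquad a_m(f)\,\ldf[\XB](m)\lesssim\norm f.
\end{equation}
In particular, for fixed $K$ we have
$\norm{\Ind_{A_1\cup\dots\cup A_K}}\approx\max_k\norm{\Ind_{A_k}}$.

If $\XB$ is TQG and satisfies \eqref{eq:Sigma}, then \eqref{eq:UCC} gives
\begin{equation}\label{eq:tail}
\norm{\Fou_\XB(f)}_1\lesssim\norm f,\qquad
\lim_{N\to\infty}\sup_{\norm f\le1}\sum_{m>N}a_m(f)=0.
\end{equation}
Consequently,
\begin{equation}\label{eq:expand}
f^*(f)=\sum_{n\in\Nt}x_n^*(f)f^*(x_n),\quad f\in\XX,\ f^*\in\XX^*,
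\end{equation}
because both sides are continuous in $f$ and agree on the span of $\XB$.

\subsection{Lebesgue constants}
The \emph{Lebesgue constant} $\Leb_m[\XB]$ is the least $C$ such that
$\norm{f-\mathcal G_m(f)}\le C\norm{f-z}$ for all $f\in\XX$ and all linear
combinations $z$ of at most $m$ basis vectors. Put
$\bm k_m=\sup_{\abs A\le m}\norm{S_A}$. For a TQG basis of a $p$-Banach space,
\begin{equation}\label{eq:Leb}
\Leb_m\approx\max\Big\{\bm k_m,\ \max_{k\le m}\frac{\udf(k)}{\ldf(k)}\Big\},
\qquad \bm k_m\lesssim(1+\log m)^{1/p};
\end{equation}
see \cite{AABer} and \cite[Theorem 5.1]{AAWb}, respectively.

\subsection{The marriage theorem}
Let $(\Omega_i)_{i\in I}$ be finite sets such that
$\abs{\bigcup_{i\in F}\Omega_i}\ge\abs F$ for every finite $F\subseteq I$.
Hall's theorem \cite{Hall} provides an injective map $\pi$ on $I$ with
$\pi(i)\in\Omega_i$ for all $i$.

\section{Large coefficients and sums of basis vectors}\label{sec:main}\noindent
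As in \cite{AAW,AAB}, we start from the large coefficient technique of Kalton
\cite{Kalton} and Wojtaszczyk \cite{Woj1997}. We do not use the counting lemma
\cite[Lemma 3.5]{AAB}. Our main tool is instead a choice of signs that keeps
\emph{all} the selected coefficients large at once.

\begin{lemma}\label{lem:signs}
Let $(g_{ab})_{a,b\in A}$ be a finite matrix with $\abs{g_{aa}}\ge\delta>0$ for
all $a$ and $\sum_a\abs{g_{ab}}\le C$ for all $b$. Let $K\ge2C/\delta$ be an
integer. There are a partition $(A_k)_{k=1}^K$ of $A$ and signs
$\varepsilon_b=\pm1$ such that
\[
\Big|\sum_{b\in A_k}g_{ab}\varepsilon_b\Big|\ge\frac\delta2,
\quad a\in A_k,\ 1\le k\le K.
\]
\end{lemma}

\begin{proof}
Every nonempty $B\subseteq A$ satisfies $\sum_{a,b\in B}\abs{g_{ab}}\le C\abs B$,
so it contains an $a$ with $\sum_{b\in B}\abs{g_{ab}}\le C$. Removing such
elements one at a time, we enumerate $A=\{1,\dots,m\}$ so that
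$\sum_{b>a}\abs{g_{ab}}\le C$ for every $a$.

Assign the indices to classes in the order $m,m-1,\dots,1$. We put $a$ in a
class $A_k$ for which
\[
\sum_{b>a,\ b\in A_k}\abs{g_{ab}}\le C/K\le\delta/2.
\]
Now choose the signs in the order $1,\dots,m$. Since
$\max\{\abs{z+w},\abs{z-w}\}\ge\abs w$, for $a\in A_k$ we can choose
$\varepsilon_a$ so that
$\abs{\sum_{b\le a,\,b\in A_k}g_{ab}\varepsilon_b}\ge\delta$. The two
inequalities give the result.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $\XB$ be a TQG basis of $\XX$ such that $\Fou_\XB\colon\XX\to\ell_1$ is
bounded, and fix $\delta,M>0$. If $(z_a)_{a\in A}$ is a finite family with
$\norm{z_a}\le M$, and $\nu\colon A\to\Nt$ satisfies
$\abs{x_{\nu(a)}^*(z_a)}\ge\delta$ for all $a$, then
\[
\norm{\Ind_{\nu(A)}[\XB]}\lesssim
\max\Big\{\Big\|\sum_{a\in B}\varepsilon_az_a\Big\|\colon
B\subseteq A,\ \varepsilon_a=\pm1\Big\}.
\]
The constant depends only on $\XB$, $\delta$ and $M$.
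\end{lemma}

\begin{proof}
Shrinking $A$, we may assume that $\nu$ is injective. Apply
Lemma~\ref{lem:signs} to $g_{ab}=x_{\nu(a)}^*(z_b)$. The vector
$\sum_{b\in A_k}\varepsilon_bz_b$ has coefficients of modulus at least
$\delta/2$ throughout $\nu(A_k)$. Apply \eqref{eq:TQG} to each of these $K$
vectors and add.
\end{proof}

\begin{lemma}\label{lem:peak}
Let $\XB$ be a TQG basis of $\XX$ satisfying \eqref{eq:Sigma}. If
$(y_i,y_i^*)_{i\in\Mt}$ is a bounded family in $\XX\times\XX^*$ with
$y_i^*(y_i)=1$, there are $\delta>0$ and $\nu\colon\Mt\to\Nt$ such that
\begin{equation}\label{eq:peak}
\abs{x_{\nu(i)}^*(y_i)}\ge\delta,\qquad\abs{y_i^*(x_{\nu(i)})}\ge\delta,
\qquad i\in\Mt.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:expand}, $\sum_nx_n^*(y_i)y_i^*(x_n)=1$. By \eqref{eq:tail}, there
is $N$, independent of $i$, such that all but $N$ terms of this series together
contribute at most $1/2$ in modulus. Some term therefore has modulus at least
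$1/(2N)$. Both of its factors are uniformly bounded above, and hence uniformly
bounded below.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\XB=(x_n)_{n\in\Nt}$ be a TQG basis of a quasi-Banach space $\XX$
satisfying \eqref{eq:Sigma}. Let $\YB=(y_i)_{i\in\Mt}$ be a complemented TQG
basic sequence of $\XX$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item There are $K\in\NN$ and an at most $K$-to-one map $\nu\colon\Mt\to\Nt$
such that $\norm{\Ind_A[\YB]}\approx\norm{\Ind_{\nu(A)}[\XB]}$ for all finite
$A\subseteq\Mt$.
\item $\ldf[\XB]\lesssim\ldf[\YB]\le\udf[\YB]\lesssim\udf[\XB]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P$ be a bounded projection onto the closed span $\YY$ of $\YB$. Extend the
coordinate functionals of $\YB$ to $\XX$ by composing with $P$, and take
$\delta$ and $\nu$ from Lemma~\ref{lem:peak}.

We first bound the fibres of $\nu$. Let $A\subseteq\nu^{-1}(n)$ be finite, and
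choose $\varepsilon$ with $\varepsilon_ix_n^*(y_i)=\abs{x_n^*(y_i)}$ for
$i\in A$. The $\YB$-coefficients of $Px_n$ on $A$ have modulus at least
$\delta$. So \eqref{eq:TQG} for $\YB$ yields
\[
\delta\abs A\le\abs{x_n^*(\Ind_{\varepsilon,A}[\YB])}
\lesssim\norm{\Ind_{\varepsilon,A}[\YB]}
\lesssim\delta^{-1}\norm{Px_n}\lesssim1.
\]
Thus $\nu$ is at most $K$-to-one for some $K$.

Lemma~\ref{lem:transfer} with $z_i=y_i$, together with \eqref{eq:UCC}, gives
\[
\norm{\Ind_{\nu(A)}[\XB]}\lesssim\norm{\Ind_A[\YB]}.
\]
Hence $\ldf[\YB](m)\gtrsim\ldf[\XB](\lceil m/K\rceil)$, so $\YB$ also satisfies
\eqref{eq:Sigma}. In particular, $\Fou_\YB\colon\YY\to\ell_1$ is bounded.

We may now apply Lemma~\ref{lem:transfer} to the basis $\YB$, the vectors
$z_i=Px_{\nu(i)}$ and the identity map. This gives
\[
\norm{\Ind_A[\YB]}\lesssim
\max_{B\subseteq A,\ \varepsilon_i=\pm1}
\Big\|\sum_{i\in B}\varepsilon_ix_{\nu(i)}\Big\|
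\lesssim\norm{\Ind_{\nu(A)}[\XB]}.
\]
For the last inequality, split $B$ into $K$ sets on which $\nu$ is injective
and use \eqref{eq:UCC}. This proves (i) and the estimate for $\udf$.

It remains to remove the dilation by $K$ from the estimate for $\ldf$. We know
that $C=\sup_n\sum_i\abs{y_i^*(x_n)}$ is finite. By \eqref{eq:expand}, every
finitely supported $c=(c_i)$ satisfies
\begin{equation}\label{eq:l1}
\norm c_1\le C\Big\|\sum_ic_i\Fou_\XB(y_i)\Big\|_1.
\end{equation}
Let $v_i$ be obtained from $\Fou_\XB(y_i)$ by deleting the entries of modulus
less than $\eta$. By \eqref{eq:tail}, we can choose $\eta>0$ so that
$\norm{\Fou_\XB(y_i)-v_i}_1\le1/(2C)$ for all $i$. Then \eqref{eq:l1} shows
that the $v_i$ are linearly independent. Their supports are finite, and by
independence they satisfy Hall's condition. We obtain an injection
$\pi\colon\Mt\to\Nt$ with $\abs{x_{\pi(i)}^*(y_i)}\ge\eta$ for all $i$. By
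Lemma~\ref{lem:transfer},
$\norm{\Ind_{\pi(A)}[\XB]}\lesssim\norm{\Ind_A[\YB]}$. Since
$\abs{\pi(A)}=\abs A$, it follows that $\ldf[\XB]\lesssim\ldf[\YB]$.
\end{proof}

The first assertion below was obtained in \cite[Theorem 4.4]{AAB} under
doubling hypotheses. The proof of the second adapts the combinatorial arguments
used for unconditional bases in \cite{Woj1997,AAsq}.

\begin{corollary}\label{cor:inv}
Let $\XB$ and $\YB$ be TQG bases of $\XX$, and suppose that $\XB$ satisfies
\eqref{eq:Sigma}. Then $\ldf[\YB]\approx\ldf[\XB]$ and
$\udf[\YB]\approx\udf[\XB]$. If, moreover, $\XB$ is permutatively equivalent to
the basis $\XB\oplus\XB$ of $\XX\oplus\XX$, there is a bijection
$\pi\colon\Mt\to\Nt$ such that
\[
\norm{\Ind_A[\YB]}\approx\norm{\Ind_{\pi(A)}[\XB]},
\quad A\subseteq\Mt\text{ finite}.
\]
\end{corollary}

\begin{proof}
Since $\YB$ inherits \eqref{eq:Sigma}, Theorem~\ref{thm:main} applies in both
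directions. This gives the first assertion.

Call a map between index sets \emph{faithful} if it preserves the norms of the
sums $\Ind_A$ up to constants. Compositions of faithful maps are faithful, and
so are inverses of faithful injections. By \eqref{eq:UCC}, so is any map that
agrees with a faithful map on each piece of a finite partition.

We have faithful maps $\nu\colon\Mt\to\Nt$ and $\rho\colon\Nt\to\Mt$, both at
most $K$-to-one. The hypothesis on the square provides faithful injections
$\tau_1,\dots,\tau_K\colon\Nt\to\Nt$ with disjoint ranges. Split $\Mt$ into $K$
sets on which $\nu$ is injective, and use $\tau_k\circ\nu$ on the $k$th set.
This defines a faithful injection $\Mt\to\Nt$.

In the other direction, put $\Omega_n=\{\rho(\tau_k(n))\colon1\le k\le K\}$.
For finite $F$, the set $\bigcup_{n\in F}\Omega_n$ is the image under $\rho$ of
$K\abs F$ points, so it has at least $\abs F$ elements. Hall's theorem gives a
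faithful injection $\Nt\to\Mt$. The Schr\"oder--Bernstein construction pieces
together a bijection from the first injection and the inverse of the second,
and this bijection is faithful.
\end{proof}

For example, if $0<p<q<1$, every quasi-greedy basis of $\ell_p\oplus\ell_q$
splits into two democratic subfamilies, with fundamental functions of order
$m^{1/p}$ and $m^{1/q}$. This cannot be read off from the democracy functions.

We close the section by showing that \eqref{eq:Sigma} is the exact condition on
the fundamental function.

\begin{theorem}\label{thm:sharp}
Let $(s_m)_{m=1}^\infty$ be positive, nondecreasing and unbounded, with
$s_{2m}\lesssim s_m$. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $\sum_m1/s_m<\infty$.
\item In every quasi-Banach space having an unconditional basis with
$\norm{\Ind_A}\approx s_{\abs A}$, all quasi-greedy bases are democratic.
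\end{enumerate}
\end{theorem}

\begin{proof}
Corollary~\ref{cor:inv} shows that (a) implies (b). Suppose that (a) fails, and
let $\XX$ be the completion of $c_{00}$ under the weak Lorentz quasi-norm
$\norm f=\sup_ms_ma_m(f)$. Its unit vector system is unconditional, and
$\norm{\Ind_A}=s_{\abs A}$.

Put $H(M)=\sum_{n\le M}1/s_n$. Choose $0=M_0<M_1<\cdots$ with
$H(M_k)\ge2H(M_{k-1})$, and define
\[
u_k=\sum_{n=M_{k-1}+1}^{M_k}\frac{e_n}{s_n},\qquad
u_k^*=\frac1{H(M_k)-H(M_{k-1})}\sum_{n=M_{k-1}+1}^{M_k}e_n^*.
\]
These sequences are biorthogonal, $\norm{u_k^*}\le2$, and
$\norm{\sum_kc_ku_k}\le\max_k\abs{c_k}$. So $(u_k)$ spans a complemented copy
of $c_0$, whence $\XX\simeq\XX\oplus c_0$. The natural unconditional basis of
$\XX\oplus c_0$ has $\ldf$ bounded and $\udf$ unbounded.
\end{proof}

\section{Applications to arbitrary bases of Hardy spaces}\label{sec:Hardy}
\noindent
In this section $\YB=(y_i)_{i\in\Mt}$ is an arbitrary basis of $\XX$. We write
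$\Leb_m=\Leb_m[\YB]$ and
\[
\Phi(k)=\sup\{\norm{\Ind_{\varepsilon,B}[\YB]}\colon
\abs B\le k,\ \abs{\varepsilon_i}=1\}.
\]
The first lemma is a version of the lower bound for Lebesgue constants by the
squeeze symmetry parameters of \cite{AABer}.

\begin{lemma}\label{lem:Leb}
With coefficients taken relative to $\YB$, we have
$a_{2k}(f)\Phi(k)\lesssim\Leb_m\norm f$ for $f\in\XX$ and $k\le m$.
\end{lemma}

\begin{proof}
Let $0<s<a_{2k}(f)$ and $\abs B\le k$. There is a set $A$ of $k$ indices
outside $B$ at which the coefficients of $f$ exceed $s$ in modulus. Choose $D$
disjoint from $A\cup B$ with $\abs D=m-k$, and for large $M$ put
\[
g_\pm=f-S_B(f)\pm s\Ind_{\varepsilon,B}+M\Ind_D.
\]
Outside $B$ these vectors have the same coefficients, at least $m$ of which
exceed $s$ in modulus. Hence $\mathcal G_m(g_+)=\mathcal G_m(g_-)$. Since
$g_\pm-f$ involves at most $m$ basis vectors,
$\norm{g_\pm-\mathcal G_m(g_\pm)}\le\Leb_m\norm f$. Subtracting gives
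$s\norm{\Ind_{\varepsilon,B}}\lesssim\Leb_m\norm f$.
\end{proof}

A single Lebesgue constant $\Leb_m$ only controls the first $2m$ coefficients
of a vector. The next lemma shows that, if it is small enough, it controls the
whole tail as well.

\begin{lemma}\label{lem:reverse}
Let $0<q<r<1$ and $\gamma=(1-r)/(3q)$. Let $\XB$ be a TQG basis of $\XX$ with
$\ldf[\XB](m)\gtrsim m^{1/q}$. If $\Leb_m\le m^\gamma$ for infinitely many $m$,
then $\Fou_\YB\colon\XX\to\ell_1$ is bounded. Moreover, there are $\delta>0$
and a boundedly finite-to-one map $\rho\colon\Nt\to\Mt$ such that
\[
\abs{y_{\rho(n)}^*(x_n)}\ge\delta,\qquad\abs{x_n^*(y_{\rho(n)})}\ge\delta,
\qquad n\in\Nt.
\]
\end{lemma}

\begin{proof}
Take $\nu$ from Lemma~\ref{lem:peak}. Its fibres are finite, since
$\Fou_\YB(x_n)\in c_0$. So $\nu$ is injective on sets of every finite size, and
Lemma~\ref{lem:transfer} gives
$\Phi(k)\gtrsim\ldf[\XB](k)\gtrsim k^{1/q}$.

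Let $m$ satisfy $\Leb_m\le m^\gamma$. The constants below do not depend on $m$.
Put $b_n=\Fou_\YB(x_n)$, and let $b_n'$ retain only the $2m$ largest entries of
$b_n$. By Lemma~\ref{lem:Leb},
\[
\norm{b_n'}_r\lesssim m^\gamma,\qquad
\norm{b_n-b_n'}_\infty\lesssim m^{\gamma-1/q}.
\]
Define $S\colon\ell_1(\Mt)\to\ell_1(\Nt)$ and
$T\colon\ell_1(\Nt)\to\ell_1(\Mt)$ by $Se_i=\Fou_\XB(y_i)$ and $Te_n=b_n'$.
Then $\norm T\lesssim m^\gamma$, and \eqref{eq:UCC} gives
$\sup_i\norm{Se_i}_r<\infty$.

By \eqref{eq:expand}, $e_i=\sum_nx_n^*(y_i)b_n$ coordinatewise. Therefore
$w=e_i-TSe_i$ satisfies $\norm w_\infty\lesssim m^{\gamma-1/q}$. The
$r$-triangle inequality gives $\norm w_r\lesssim m^\gamma$. It follows that
\[
\norm w_1\le\norm w_r^r\norm w_\infty^{1-r}
\lesssim m^{\gamma-(1-r)/q}=m^{-2\gamma},
\]
that is, $\norm{I-TS}\lesssim m^{-2\gamma}$.

For large $m$ this shows that $S$ is bounded below. Its range is dense, because
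the span of $\YB$ is dense in $\XX$ and $\Fou_\XB(\XX)$ is dense in $\ell_1$.
Thus $S$ is invertible, with $\norm{S^{-1}}\lesssim m^\gamma$. The identity
$\Fou_\YB=S^{-1}\Fou_\XB$ holds on the span of $\YB$, hence on $\XX$. This
proves the first assertion.

Next,
\[
\norm{I-ST}=\norm{S(I-TS)S^{-1}}\lesssim m^{-\gamma}.
\]
Fix $m$ for which the left side is at most $1/2$. The $n$th diagonal entry of
$ST$ has modulus at least $1/2$, and it is a sum of at most $2m$ products
$y_i^*(x_n)x_n^*(y_i)$. One of them has modulus at least $1/(4m)$, and we let
$\rho(n)$ be its index. The fibres of $\rho$ are bounded because
$\sup_i\sum_n\abs{x_n^*(y_i)}<\infty$.
\end{proof}

\begin{theorem}\label{thm:Leb}
Suppose that $\XX$ has a TQG basis $\XB$ with $\ldf[\XB](m)\gtrsim m^{1/q}$ for
some $0<q<1$. There is $\gamma>0$ such that, for every basis $\YB$ of $\XX$,
there is $K\in\NN$ with
\[
\Leb_m[\YB]\gtrsim
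\min\Big\{m^\gamma,\ \frac{\udf[\XB](m)}{\ldf[\XB](Km)}\Big\},\quad m\in\NN.
\]
\end{theorem}

\begin{proof}
Take $\gamma$ from Lemma~\ref{lem:reverse}. We may assume that
$\Leb_m\le m^\gamma$ infinitely often, since otherwise there is nothing to
prove. Let $\rho$ and $\delta$ be as in that lemma, with $\rho$ at most
$K_0$-to-one.

Any $F\subseteq\Nt$ with $\abs F\le m$ splits into $K_0$ sets on which $\rho$
is injective. Applying Lemma~\ref{lem:transfer} to the vectors $y_{\rho(n)}$ on
each of them gives $\norm{\Ind_F[\XB]}\lesssim\Phi(m)$. Hence
$\udf[\XB]\lesssim\Phi$.

On any finite set where $\rho$ is injective, the matrix
$(y_{\rho(n)}^*(x_{n'}))_{n,n'}$ satisfies the hypotheses of
Lemma~\ref{lem:signs}, with a number $K_1$ of classes independent of the set.
Put $K=2K_0K_1$. Choose $E$ with $\abs E\ge Km$ and
$\norm{\Ind_E[\XB]}\le2\ldf[\XB](Km)$. Pass to a subset of size at least
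$2K_1m$ on which $\rho$ is injective, and then to the largest class $E'$ given
by Lemma~\ref{lem:signs}. We obtain a vector $f=\Ind_{\varepsilon,E'}[\XB]$
with at least $2m$ $\YB$-coefficients of modulus at least $\delta/2$. By
\eqref{eq:UCC}, $\norm f\lesssim\ldf[\XB](Km)$. Lemma~\ref{lem:Leb} now gives
\[
\udf[\XB](m)\lesssim\Phi(m)\lesssim\Leb_m\,\ldf[\XB](Km).\qedhere
\]
\end{proof}

Let $0<p<1$, $d\in\NN$ and $\alpha=(d-1)(1/p-1/2)$. The canonical unconditional
basis $\HB^d$ of $H_p(\Disc^d)$ satisfies
\begin{equation}\label{eq:Hp}
\ldf[\HB^d](m)\approx m^{1/p}(1+\log m)^{-\alpha},\qquad
\udf[\HB^d](m)\approx m^{1/p};
\end{equation}
see \cite[\S4]{Woj2000} and \cite[\S4]{AAB}. It is permutatively equivalent to
its square, because $H_p(\Disc^d)$ is isomorphic to its square and has a unique
unconditional basis up to permutation \cite{Woj1997}.

\begin{corollary}\label{cor:Hp}
Let $\YB$ be a basis of $H_p(\Disc^d)$, $0<p<1$.
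\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\Leb_m[\YB]\gtrsim(1+\log m)^\alpha\approx\Leb_m[\HB^d]$.
\item If $\YB$ is TQG, there is a bijection $\pi$ such that
$\norm{\Ind_A[\YB]}\approx\norm{\Ind_{\pi(A)}[\HB^d]}$ for all finite $A$.
Moreover, $\Leb_m[\YB]\approx\max\{\bm k_m[\YB],(1+\log m)^\alpha\}$.
\item If $\YB$ is TQG and $d\ge3$, then $\Leb_m[\YB]\approx(1+\log m)^\alpha$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem~\ref{thm:Leb} with $p<q<1$, together with
\eqref{eq:Hp} and \eqref{eq:Leb}. Part (ii) follows from
Corollary~\ref{cor:inv} and \eqref{eq:Leb}. If $d\ge3$, then
$\alpha\ge2/p-1>1/p$, so (iii) follows from (ii) and the bound for $\bm k_m$ in
\eqref{eq:Leb}.
\end{proof}

\section{Quasi-greedy bases in Gowers' space}\label{sec:Gowers}\noindent
Here $\Ind_A$ is the indicator of $A\subseteq\NN$, and $Ex=\Ind_Ex$. We write
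$E<F$ if every element of $E$ precedes every element of $F$. Put
$\lambda(t)=\log_2(1+t)$ and $\Gamma(t)=t/\lambda(t)$ for $t\ge1$, and
$\Gamma(t)=t$ for $0\le t\le1$. The function $\Gamma$ is increasing and
concave. For $s,t\ge1$ we have $\lambda(st)\le\lambda(s)\lambda(t)$ and
$\lambda(t^2)\le2\lambda(t)$ (see \cite{Schl,GM}).

\subsection{The space and its unit vector system}
Schlumprecht's norm \cite{Schl} is the lattice norm on $c_{00}$ determined by
\[
\norm x_S=\max\Big\{\norm x_\infty,\ \sup_{l\ge2}\ \sup_{E_1<\dots<E_l}
\frac1{\lambda(l)}\sum_{j=1}^l\norm{E_jx}_S\Big\}.
\]
It is invariant under spreading. For the norm of Gowers' space $\GG$, put
\[
\norm x_l=\sup_{E_1<\dots<E_l}\frac1{\lambda(l)}\sum_{j=1}^l\norm{E_jx}.
\]

We recall the features of the construction in \cite{Gowers} that we need. It
uses a very lacunary set $J=\{j_1<j_2<\cdots\}$ of large integers, for which
\[
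\lambda(j_1)\ge16,\qquad\lambda(j_{s+1})\ge2\lambda(j_s),\qquad
\lim_s\lambda(j_s)/\lambda(j_{s+1})=0.
\]
A \emph{special sequence} has length $k\in J$ and consists of rational
functionals $z_1^*,\dots,z_k^*$ with finite supports $F_1<\dots<F_k$. Each
$z_i^*$ is $1/\lambda(m_i)$ times a sum of $m_i$ successive functionals of norm
at most one, where $m_i\in J$. For $i\ge2$ the weight is
$m_i=\sigma(z_1^*,\dots,z_{i-1}^*)$, where $\sigma$ is a fixed injection. The
norm of $x\in c_{00}$ is the supremum of $\norm x_\infty$, the numbers
$\norm x_l$ for $l\ge2$, and the numbers
$\lambda(k)^{-1/2}\abs{\sum_iz_i^*(Ex)}$ for special sequences and
$E\subseteq\NN$. Thus the following hold.
\begin{enumerate}[label=(G\arabic*),leftmargin=*]
\item $\norm{e_n}=1$, and $\norm x_l\le\norm x$ for all $l$.
\item For $x\in c_{00}$, with the last supremum taken over special sequences,
\[
\norm x\le\max\Big\{\norm x_\infty,\ \sup_{l\ge2}\norm x_l,\
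\sup\frac14\sum_{i=1}^k\norm{F_ix}_{m_i}\Big\}.
\]
\item The weights $m_2,\dots,m_k$ are distinct. There is a nondecreasing
function $R$ such that, if $F_i$ meets $[R(L),\infty)$, then $m_{i'}>L$ for all
$i'>i$.
\end{enumerate}
Property (G3) holds because only finitely many sequences have $\sigma$-value at
most $L$. All three properties persist for the equivalent norm
$\sup_{\abs y\le\abs x}\norm y$, so we assume that $\norm\cdot$ is a lattice
norm. By (G1) and induction, successive vectors satisfy
\begin{equation}\label{eq:lowerS}
\norm{x_1+\dots+x_m}\ge\big\|(\norm{x_n})_{n=1}^m\big\|_S.
\end{equation}

For $0<p<\infty$, the $p$-convexification $\GG^{(p)}$ has the quasi-norm
$\norm x_{(p)}=\norm{\abs x^p}^{1/p}$. We quote the following result.

\begin{theorem}[Albiac and Ansorena \cite{AAfew}]\label{thm:AA}
Let $1\le p<\infty$, $p\ne2$. Every semi-normalized unconditional basis of
$\GG^{(p)}$ is permutatively equivalent to the unit vector system.
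\end{theorem}

We first show that the unit vector system is democratic.

\begin{lemma}\label{lem:dem}
If $\abs A=a\ge1$ and $l\in\NN$, then $\norm{\Ind_A}=\Gamma(a)$ and
\begin{equation}\label{eq:lnorm}
\norm{\Ind_A}_l\le\frac a{\lambda(l)\lambda(\max\{1,a/l\})}
\le\frac a{\max\{\lambda(l),\lambda(a)\}}.
\end{equation}
\end{lemma}

\begin{proof}
Property (G1) gives $\norm{\Ind_A}\ge\Gamma(a)$. If $\sum_{j=1}^la_j\le a$,
concavity gives
\begin{equation}\label{eq:concave}
\frac1{\lambda(l)}\sum_{j=1}^l\Gamma(a_j)\le\frac{l\,\Gamma(a/l)}{\lambda(l)}
=\frac a{\lambda(l)\lambda(\max\{1,a/l\})}\le\Gamma(a).
\end{equation}
So \eqref{eq:lnorm} holds for any set all of whose subsets $B$ satisfy
$\norm{\Ind_B}\le\Gamma(\abs B)$.

Suppose that $A$ has least cardinality among the sets with
$\norm{\Ind_A}>\Gamma(\abs A)$, and apply (G2) to $\Ind_A$. A splitting in
which one $E_j$, or one $F_i$, contains all of $A$ contributes at most
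$\norm{\Ind_A}/\lambda(2)$. Any other splitting $E_1<\dots<E_l$ contributes at
most $\Gamma(a)$, by minimality and \eqref{eq:concave}.

For any other special sequence, put $a_i=\abs{A\cap F_i}<a$. We apply
\eqref{eq:lnorm} to the sets $A\cap F_i$, treating separately those with
$a_i\ge\sqrt a$. Since $\sum_i1/\lambda(m_i)\le1/4$,
\[
\sum_i\norm{F_i\Ind_A}_{m_i}
\le\frac{2a}{\lambda(a)}+\sqrt a\sum_i\frac1{\lambda(m_i)}\le3\Gamma(a).
\]
Thus $\norm{\Ind_A}\le\max\{\Gamma(a),\norm{\Ind_A}/\lambda(2)\}$. As
$\lambda(2)>1$, this is a contradiction.
\end{proof}

\subsection{An estimate for separated blocks}
We say that intervals $I_1<\dots<I_m$ of cardinalities $N_1,\dots,N_m$ are
\emph{$L$-separated} if $\min I_1\ge R(L)$ and, for all relevant $n$,
\begin{equation}\label{eq:sep}
N_n\ge L,\qquad\lambda(N_{n+1})\ge L\lambda(N_n),\qquad
\sum_{l\in J,\ l>\sqrt{N_n}}\frac{\lambda(N_n)}{\lambda(l)}\le\frac1L.
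\end{equation}
This property passes to subfamilies and to smaller values of $L\ge1$. Put
$w_n=\Ind_{I_n}/\Gamma(N_n)$. By \eqref{eq:lnorm},
\begin{equation}\label{eq:w}
\norm{w_n}_l\le\frac{\lambda(N_n)}{\lambda(l)}\ \text{ for all }l,\qquad
\norm{w_n}_l\le\frac2{\lambda(l)}\ \text{ if }l\le\sqrt{N_n}.
\end{equation}
The next lemma is a variant of the estimates for rapidly increasing sequences
in \cite{Schl,GM,AS}.

\begin{lemma}\label{lem:RIS}
Given $m\in\NN$ and $\eta>0$, there is $L$ with the following property. For
every $L$-separated family of at most $m$ intervals, all $\alpha_n\in[0,1]$ and
all $E\subseteq\NN$,
\[
\Big\|E\sum_n\alpha_nw_n\Big\|\le s(E)+\eta,
\]
where $s(E)=\norm{(\alpha_n\theta_n(E))_n}_S$ and
$\theta_n(E)=\abs{E\cap I_n}/N_n$.
\end{lemma}

\begin{proof}
We use induction on $m$. The case $m=1$ follows from Lemma~\ref{lem:dem}, since
$\Gamma(\theta N)/\Gamma(N)\to\theta$ uniformly on $[0,1]$ as $N\to\infty$.

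Let $m\ge2$ and $\tau=\eta/9$. Choose $\Lambda\ge2$ so that $2m/\lambda(\Lambda)$
and $\sum_{l\in J,\,l>\Lambda}2m/\lambda(l)$ are at most $\tau$. Then choose
$L\ge\Lambda$ so that $2m/L$ and $1/\Gamma(L)$ are at most $\tau$, and so that
the lemma holds for $m-1$ with error $\tau/\Lambda$. Consider $m$ intervals that
are $L$-separated, and put $x=\sum_n\alpha_nw_n$. Let $\Delta\ge0$ be the
maximum of $\norm{Ex}-s(E)$, and fix $E$ at which it is attained. We bound the
terms in (G2) for the vector $Ex$. To begin with, $\norm{Ex}_\infty\le\tau$.

\emph{Weights $2\le l\le\Lambda$.} Let $E_1<\dots<E_l$ be subsets of $E$. At
most one of them meets both $I_1$ and $I_m$, and the induction hypothesis
applies to the others. Hence
\[
\sum_j\norm{E_jx}\le\sum_js(E_j)+\Delta+\tau.
\]
Put $\beta=(\alpha_n\theta_n(E))_n$. Assign each $n$ with $\theta_n(E)>0$ at
random to at most one of the sets $D_1,\dots,D_l$, choosing $D_j$ with
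probability $\theta_n(E_j)/\theta_n(E)$. Then $D_1<\dots<D_l$, and the
expectation of $D_j\beta$ is $(\alpha_n\theta_n(E_j))_n$. By convexity,
\[
\sum_js(E_j)\le\mathbb E\sum_j\norm{D_j\beta}_S\le\lambda(l)s(E).
\]
Therefore $\norm{Ex}_l\le s(E)+\Delta/\lambda(2)+\tau$.

\emph{Weights $l>\Lambda$.} We have
$\norm{Ex}_l\le\sum_n\alpha_n\norm{Ew_n}_l$. By \eqref{eq:w}, the terms with
$\sqrt{N_n}\ge l$ add up to at most $\tau$. Let $n_0$ be the largest remaining
index, if there is one. Its term is at most $s(E)+\tau$, by (G1) and the case
of one interval. Each term with $n<n_0$ is at most
\[
\lambda(N_n)/\lambda(l)\le2\lambda(N_n)/\lambda(N_{n_0})\le2/L.
\]
Therefore $\norm{Ex}_l\le s(E)+3\tau$.

\emph{Special sequences.} The first $F_i$ that meets $I_1\cup\dots\cup I_m$
contributes at most $\norm{Ex}/4=(s(E)+\Delta)/4$. By (G3), the later weights
are distinct elements of $J$ larger than $\Lambda$. By \eqref{eq:sep} and
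\eqref{eq:w}, their total contribution is at most
\[
\sum_n\sum_{l\in J,\ l>\Lambda}\norm{w_n}_l\le\tau+m/L\le2\tau.
\]

Altogether, (G2) gives $s(E)+\Delta\le s(E)+\Delta/\lambda(2)+3\tau$. Since
$\lambda(2)>3/2$, we conclude that $\Delta\le9\tau=\eta$.
\end{proof}

\subsection{A quasi-greedy basis that is not democratic}
Fix $1\le p<\infty$ and put $\psi=\Gamma^{1/p}$. We shall interchange certain
unit vectors with long flat blocks. The construction is related to the method
of Dilworth, Kalton and Kutzarova \cite{DKK}, but our averaging projection is
only estimated on small sets of late blocks. Estimates on such sets were used
to prove quasi-greediness in \cite{AABWmix}.

Choose an integer $b\ge2$ with $\Gamma(b)\ge2^p$, so that
$\psi(bt)\ge2\psi(t)$ for $t\ge1$. Split the indices $a=1,2,\dots$ into
consecutive groups $\At_r$ with $\abs{\At_r}=r$. We choose intervals $I_a$ of
cardinality $N_a$, and put $n_a=1+\max I_a$ and $W_a=I_a\cup\{n_a\}$. We require
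that $W_1<W_2<\cdots$ and that these sets leave infinitely many integers
uncovered. In group $r$ the cardinalities are $bM_r,b^2M_r,\dots,b^rM_r$, where
$M_r\ge rb^r$. Thus $V_r=\bigcup_{a\in\At_r}I_a$ has at most $M_r^2$ elements.

The groups are chosen recursively. Once group $r$ is fixed, take an integer
$C_r$ with $\psi(C_r)\ge5\psi(b^rM_r)$. Take $L_r$ from Lemma~\ref{lem:RIS} for
$m=C_r$ and $\eta=1$, with $(L_r)$ nondecreasing. Place group $r+1$ beyond
$R(L_r)$, and let $M_{r+1}=j_s^2$, where $s$ is so large that
$M_{r+1}\ge(r+1)b^{r+1}$ and
\[
M_{r+1}\ge\max\{L_r,b^rM_r\},\quad
\lambda(M_{r+1})\ge\max\{C_r^2,2L_r\lambda(M_r)\},\quad
\frac{8\lambda(j_s)}{\lambda(j_{s+1})}\le\frac1{L_r}.
\]
For $j_s^2\le N\le j_s^4$ we have
$\sum_{l\in J,\,l>\sqrt N}\lambda(N)/\lambda(l)\le8\lambda(j_s)/\lambda(j_{s+1})$.
Consequently, any finite family of intervals taken from distinct groups after
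the $r$th is $L_r$-separated. Moreover, $\psi(N_{a+1})\ge2\psi(N_a)$ for all
$a$.

Define
\[
u_a=\frac{\Ind_{I_a}}{\psi(N_a)},\qquad
u_a^*(x)=\frac{\psi(N_a)}{N_a}\sum_{n\in I_a}x_n.
\]
Jensen's inequality gives
$\abs{u_a^*(x)}^p\le\lambda(N_a)^{-1}\sum_{n\in I_a}\abs{x_n}^p$. By (G1), it
follows that $\norm{u_a^*}=\norm{u_a}_{(p)}=u_a^*(u_a)=1$. Since
$\lambda(\abs{V_r})\le2\lambda(N_a)$ for $a\in\At_r$, it also follows that
\begin{equation}\label{eq:group}
\sum_{a\in\At_r}\abs{u_a^*(x)}^p\le2\norm{V_rx}_{(p)}^p.
\end{equation}
We will also use that $\norm{\sum_ac_av_a}_{(p)}^p\le\sum_a\abs{c_a}^p$ for
disjointly supported normalized vectors $v_a$.

\begin{lemma}\label{lem:proj}
If $D\subseteq\bigcup_{s\ge r}\At_s$ and $\abs D\le C_r$, then
\[
\Big\|\sum_{a\in D}u_a^*(x)u_a\Big\|_{(p)}\le6\norm x_{(p)},
\quad x\in\GG^{(p)}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:group}, the indices in $\At_r$ contribute at most
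$2\norm x_{(p)}$. Let $y$ be the sum over the other indices, and put
$\alpha_s=\sum_{a\in D\cap\At_s}\abs{u_a^*(x)}^p$ for $s>r$. Then $\abs y^p$ is
a convex combination of vectors
\[
\sum_s\alpha_s\frac{\Ind_{I_{a(s)}}}{\Gamma(N_{a(s)})},\qquad a(s)\in\At_s,
\]
each with at most $C_r$ nonzero terms. By Lemma~\ref{lem:RIS} and homogeneity,
followed by \eqref{eq:group} and \eqref{eq:lowerS},
\[
\norm y_{(p)}^p\le\norm\alpha_S+\norm\alpha_\infty\le2\norm\alpha_S
\le4\norm x_{(p)}^p.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:Gowers}
Let $0<p<\infty$. The unit vector system of $\GG^{(p)}$ is unconditional and
democratic. If $p<1$, all quasi-greedy bases of $\GG^{(p)}$ are democratic. If
$p\ge1$, then $\GG^{(p)}$ has a quasi-greedy Schauder basis that is not
democratic.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:dem}, $\norm{\Ind_A}_{(p)}=\Gamma(\abs A)^{1/p}$. For $p<1$
condition \eqref{eq:Sigma} holds, and Corollary~\ref{cor:inv} applies.

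Let $p\ge1$, and define coordinatewise
\[
Ux=x+\sum_a\big(u_a^*(x)-x_{n_a}\big)(e_{n_a}-u_a).
\]
This map interchanges $e_{n_a}$ and $u_a$, and $U^2$ is the identity. It acts
separately on each $W_a$, where its norm is at most $5$, and it fixes the
uncovered coordinates. Hence $y_n=Ue_n$ defines a basis $\YB$ of $\GG^{(p)}$,
whose coefficient transform is $U$. A partial sum projection is a coordinate
projection plus an operator of norm at most $25$ on one block. So $\YB$ is a
Schauder basis.

We have $y_{n_a}=u_a$, and \eqref{eq:group} gives
$\norm{\sum_{a\in\At_r}u_a}_{(p)}^p\ge r/2$. On the other hand, if $A$ consists
of $r$ uncovered indices, then $\norm{\sum_{n\in A}y_n}_{(p)}^p=r/\lambda(r)$.
Therefore $\YB$ is not democratic.

To prove that $\YB$ is quasi-greedy, let $\norm x_{(p)}=1$ and $c=Ux$. Write
$\mathcal G_m(x)=U(Ac)$, and put $t=\min_{n\in A}\abs{c_n}$, so that
$\abs{c_n}\le t$ outside $A$. If $t=0$, then $\mathcal G_m(x)=x$. Otherwise,
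let $a_0$ be the least index with $t\psi(N_{a_0})>1$, and let $\At_r$ be its
group. The uncovered coordinates contribute at most $1$ to the norm of
$U(Ac)$, and $W_{a_0}$ contributes at most $25$.

\emph{The blocks $a<a_0$.} Here
$U((A\cap W_a)c)=W_ax-U((W_a\setminus A)c)$. The first terms add up to a
coordinate projection of $x$. The norms of the second terms add up to at most
\[
\sum_{a<a_0}5t\psi(N_a+1)\le10\sum_{a<a_0}t\psi(N_a)\le20.
\]

\emph{The blocks $a>a_0$.} Put $B_a=A\cap I_a$ and
$D=\{a>a_0\colon A\cap W_a\ne\emptyset\}$. We have
$t\psi(\abs{B_a})\le\norm{W_ac}_{(p)}\le5$. Also $\norm{W_ax}_{(p)}\ge t/5$ for
$a\in D$, so (G1) gives $t\psi(\abs D)\le5$. Thus
\begin{equation}\label{eq:small}
\max\{\psi(\abs{B_a}),\psi(\abs D)\}\le5/t<5\psi(N_{a_0})\le\psi(C_r),
\end{equation}
and in particular $\abs{B_a}\le C_r$ and $\abs D\le C_r$.

By the definition of $U$,
\[
B_ac=B_ax+\big(x_{n_a}-u_a^*(x)\big)B_au_a,\qquad c_{n_a}=u_a^*(x).
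\]
By \eqref{eq:small},
$\norm{B_au_a}_{(p)}=\psi(\abs{B_a})/\psi(N_a)\le5\cdot2^{a_0-a}$. So the terms
involving $B_au_a$ contribute at most $50$ in total after $U$ is applied. With
$z=\sum_{a\in D}B_ax$, what remains is
\[
z-\sum_{a\in D}u_a^*(z)u_a+\sum_{a\in D,\ n_a\in A}u_a^*(x)u_a
+\sum_{a\in D}u_a^*(z)e_{n_a}.
\]
Here $\norm z_{(p)}\le1$, and by Lemma~\ref{lem:proj} each of the two middle
sums has norm at most $6$. In the last sum, the indices in $\At_r$ contribute
at most $2$, by \eqref{eq:group}. Each of the other indices satisfies
\[
\abs{u_a^*(z)}\le C_r\frac{\psi(N_a)}{N_a}\le\frac{C_r}{\lambda(N_a)}
\le\frac1{C_r},
\]
so together they contribute at most $1$. Thus $\norm{\mathcal G_m(x)}_{(p)}$ is
bounded by an absolute constant.
\end{proof}

Theorems~\ref{thm:AA} and~\ref{thm:Gowers} together disprove the conjecture
from \cite{AAB}.

\begin{corollary}
Let $1\le p<\infty$, $p\ne2$. The Banach space $\GG^{(p)}$ has a unique
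unconditional basis up to equivalence and permutation, and this basis is
democratic. Nevertheless, $\GG^{(p)}$ has a quasi-greedy basis that is not
democratic.
\end{corollary}

\begin{thebibliography}{99}
\bibitem{AAsq} F. Albiac and J. L. Ansorena, \emph{On the permutative
equivalence of squares of unconditional bases}, Adv. Math. 410 (2022), 108695.
\bibitem{AAfew} F. Albiac and J. L. Ansorena, \emph{Unconditional structure of
Banach spaces with few operators}, arXiv:2603.07324 (2026).
\bibitem{AAB} F. Albiac, J. L. Ansorena and G. Bello, \emph{Democracy of
quasi-greedy bases in $p$-Banach spaces with applications to the efficiency of
the Thresholding Greedy Algorithm in the Hardy spaces $H_p(\Disc^d)$},
arXiv:2208.09342 (2022).
\bibitem{AABWmix} F. Albiac, J. L. Ansorena, G. Bello and P. Wojtaszczyk,
\emph{Existence of almost greedy bases in mixed-norm sequence and matrix
spaces, including Besov spaces}, arXiv:2208.10203 (2022).
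\bibitem{AABer} F. Albiac, J. L. Ansorena and P. M. Bern\'a, \emph{New
parameters and Lebesgue-type estimates in greedy approximation}, Forum Math.
Sigma 10 (2022), e113.
\bibitem{AABW} F. Albiac, J. L. Ansorena, P. M. Bern\'a and P. Wojtaszczyk,
\emph{Greedy approximation for biorthogonal systems in quasi-Banach spaces},
Dissertationes Math. 560 (2021).
\bibitem{AAWb} F. Albiac, J. L. Ansorena and P. Wojtaszczyk, \emph{On certain
subspaces of $\ell_p$ for $0<p\le1$ and their applications to conditional
quasi-greedy bases in $p$-Banach spaces}, Math. Ann. 379 (2021), 465--502.
\bibitem{AAW} F. Albiac, J. L. Ansorena and P. Wojtaszczyk, \emph{Quasi-greedy
bases in $\ell_p$ $(0<p<1)$ are democratic}, J. Funct. Anal. 280 (2021), 108871.
\bibitem{AS} G. Androulakis and Th. Schlumprecht, \emph{The Banach space $S$ is
complementably minimal and subsequentially prime}, Studia Math. 156 (2003),
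227--242.
\bibitem{DKK} S. J. Dilworth, N. J. Kalton and D. Kutzarova, \emph{On the
existence of almost greedy bases in Banach spaces}, Studia Math. 159 (2003),
67--101.
\bibitem{DKKT} S. J. Dilworth, N. J. Kalton, D. Kutzarova and V. N. Temlyakov,
\emph{The thresholding greedy algorithm, greedy bases, and duality}, Constr.
Approx. 19 (2003), 575--597.
\bibitem{DSBT} S. J. Dilworth, M. Soto-Bajo and V. N. Temlyakov,
\emph{Quasi-greedy bases and Lebesgue-type inequalities}, Studia Math. 211
(2012), 41--69.
\bibitem{Gowers} W. T. Gowers, \emph{A solution to Banach's hyperplane
problem}, Bull. London Math. Soc. 26 (1994), 523--530.
\bibitem{GM} W. T. Gowers and B. Maurey, \emph{The unconditional basic sequence
problem}, J. Amer. Math. Soc. 6 (1993), 851--874.
\bibitem{Hall} M. Hall, \emph{Distinct representatives of subsets}, Bull. Amer.
Math. Soc. 54 (1948), 922--926.
\bibitem{Kalton} N. J. Kalton, \emph{Orlicz sequence spaces without local
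convexity}, Math. Proc. Cambridge Philos. Soc. 81 (1977), 253--277.
\bibitem{KT} S. V. Konyagin and V. N. Temlyakov, \emph{A remark on greedy
approximation in Banach spaces}, East J. Approx. 5 (1999), 365--379.
\bibitem{Schl} Th. Schlumprecht, \emph{An arbitrarily distortable Banach
space}, Israel J. Math. 76 (1991), 81--95.
\bibitem{Woj1997} P. Wojtaszczyk, \emph{Uniqueness of unconditional bases in
quasi-Banach spaces with applications to Hardy spaces, II}, Israel J. Math. 97
(1997), 253--280.
\bibitem{Woj2000} P. Wojtaszczyk, \emph{Greedy algorithm for general
biorthogonal systems}, J. Approx. Theory 107 (2000), 293--314.
\bibitem{Woj2014} P. Wojtaszczyk, \emph{On left democracy function}, Funct.
Approx. Comment. Math. 50 (2014), 207--214.
\end{thebibliography}
\end{document}
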